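# Inverse-logarithmic repulsion in the local level statistics of disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the local level statistics of the one-dimensional Anderson model, formed from states that follow one another in mean position, obeys an exact small-spacing law. The fraction of spacings below $s$ is asymptotically $As/\ln(1/s)$, for every disorder strength and every cut-off energy. We determine $A$ and show that almost all small spacings belong to bonding and antibonding states of two wells a Mott length apart.

## I. Introduction

Spacing distributions are a standard probe of localization (see e.g. Ref. [1]). In the localized phase the global statistics is Poissonian [2,3], since neighbours in energy lie far apart in space. Hopping and optical relaxation involve states that are close in space, and these do repel, as simulations and spectroscopy of molecular aggregates show [4,5]. To measure this repulsion in 1D, Malyshev [6] introduced the *local* nearest level spacing (NLS) statistics, in which the states below a cut-off energy are sorted by mean position. He found numerically an almost Poissonian distribution for a cut-off deep in the Lifshits tail, and a repulsive one, different from Wigner–Dyson, for higher cut-offs. He attributed the difference to bonding and antibonding pairs and left their contribution open.

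Such pairs go back to Mott [7]. Their effect on wave function correlations and ac conductivity has been calculated at weak disorder [8], by a density expansion [9], and by a phenomenological hybridization argument [10]. The closest rigorous results are bounds: states close in energy have distant maxima [11], and the conductivity satisfies a Mott-type upper bound [12]. To our knowledge, the form of the local NLS distribution near zero has not been determined. We find it here, with its constant. The two-level picture is Mott's, and the use of Minami's estimate to count resonant pairs appears in Refs. [11,12].

Section II gives the model and the published results we use. Section III defines the statistics, Section IV states, proves and discusses the result, and Section V concludes.

## II. Chain model

On an interval $\Lambda\subset\mathbb Z$, or on $\mathbb Z$, let

$$H_\Lambda=\sum_n\varepsilon_n|n\rangle\langle n|-\sum_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).\tag{1}$$

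The $\varepsilon_n$ are independent, with a common density $g$ that is bounded, compactly supported, and Lipschitz between finitely many jumps. This includes the box distribution of Ref. [6] at any width.

The real normalized eigenstates $\Psi_\nu$ have energies $E_\nu$ and centres $\bar x_\nu=\sum_n n\Psi_\nu(n)^2$. We write $\rho(E)$ for the density of states per site and $\gamma(E)$ for the Lyapunov exponent, which is positive and continuous [13,14]. Constants $C,c>0$ may change from line to line. They depend only on $g$ and the cut-off energy, and energies range over a fixed bounded set.

*Wegner's estimate* [13]:

$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H_\Lambda)\le\eta\big)\le C|\Lambda|\eta .\tag{2}$$

*Minami's estimate* [2,13]. Let $G$ be the $2\times2$ block of $(H_\Lambda-E-\mathrm i\eta)^{-1}$ at sites $i<j$. The average of $\det\operatorname{Im}G$ over $\varepsilon_i,\varepsilon_j$ alone is at most $\pi^2\|g\|_\infty^2$.

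For a pair of states put

$$Q_{ij}=\big(\Psi_\nu(i)\Psi_\mu(j)-\Psi_\nu(j)\Psi_\mu(i)\big)^2 .$$

By the Cauchy–Binet formula, $\sum_{i<j}Q_{ij}=1$ for each pair and $\sum_{\rm pairs}Q_{ij}=1$ for each $i<j$. The same formula applied to $\operatorname{Im}G$ gives, for every event $\mathcal A$ not involving $\varepsilon_i,\varepsilon_j$,

$$\mathbb E\Big[1_{\mathcal A}\sum_{\text{pairs in }[E-\eta,E+\eta]}Q_{ij}\Big]\le C\eta^2\,\mathbb P(\mathcal A).\tag{3}$$

Cover the spectrum by such windows. The pairs with spacing at most $\eta$ then have expected total weight $Q_{ij}$ at most $C\eta$, and such a pair exists with probability at most $C|\Lambda|^2\eta$.

*Localization* [15,13]. The spectrum on $\mathbb Z$ is almost surely simple and pure point. For some $\kappa>0$, uniformly in $\Lambda$,

$$\mathbb E\sum_\nu|\Psi_\nu(n)\Psi_\nu(n')|\le Ce^{-2\kappa|n-n'|}.\tag{4}$$

Jensen's inequality gives $e^{\kappa|n-\bar x_\nu|}\le\sum_{n'}\Psi_\nu(n')^2e^{\kappa|n-n'|}$, so

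$$\mathbb E\sum_\nu\Psi_\nu(n)^2e^{\kappa|n-\bar x_\nu|}\le C.\tag{5}$$

*Local limit theorem* (Ref. [16], Theorem B). Let $\mathsf S_n$ be a product of $n$ i.i.d. invertible real matrices with compactly supported law and top Lyapunov exponent $\gamma_1$. Suppose they generate a strongly irreducible semigroup containing a proximal matrix. Then there is $\varrho>0$ such that, for fixed $b>0$,

$$\sqrt n\;\mathbb P\big(\ln|\langle f,\mathsf S_nv\rangle|-t\in[0,b]\big)-\frac{b}{\sqrt{2\pi}\,\varrho}\,e^{-(t-n\gamma_1)^2/2\varrho^2n}\to0,\tag{6}$$

uniformly in $t\in\mathbb R$ and in unit vectors $f,v$.

## III. Local level statistics in 1D

Fix a cut-off $E_c$ with $n_c=\int_{-\infty}^{E_c}\rho\,dE>0$. Following Ref. [6], take the states of $H_{[1,N]}$ with $E_\nu\le E_c$ and sort them by $\bar x_\nu$, breaking ties in any way. The local spacings are the absolute energy differences of consecutive states. Let $Z_N(s)$ count those not exceeding $s$. The integrated local NLS distribution is

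$$F_N(s)=\frac{\mathbb E\,Z_N(s)}{\mathbb E\,Z_N(\infty)} .$$

Its denominator is $N(n_c+o(1))$ as $N\to\infty$.

The answer involves two objects of the infinite chain. The first is the set of centres of the states below $E_c$. It is statistically invariant under integer shifts and has $n_c$ points per site. Let $\overline{\lambda^2}$ be the mean square gap between consecutive centres, and put

$$D(y)=\mathbb E\,[\text{distance from }y\text{ to the nearest centre}],\qquad \bar D(y)=\tfrac12\big[D(y)+D(y+\tfrac12)\big].$$

The second is the profile of a well. For fixed $E$ there is almost surely a unique exponentially decaying $u$ with $u(0)=1$ that solves $(H-E)u=0$ away from site $0$. Put

$$a=E+u(-1)+u(1),\qquad \xi=\frac{\sum_n n\,u(n)^2}{\sum_n u(n)^2}.$$

Thus $a$ is the value of $\varepsilon_0$ that makes $u$ an eigenstate, and $\xi$ is its centre. Let $(a',\xi')$ be an independent copy of $(a,\xi)$.

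## IV. Analytical results and discussion

**Theorem.** *Put $L=\ln(1/s)$. The following hold as $s\to0$, uniformly in $N\ge L^8$.*

*(i) The local NLS distribution satisfies*

$$F_N(s)=\big(A+o(1)\big)\frac{s}{\ln(1/s)},\tag{7}$$

*where*

$$A=\frac4{n_c}\int_{-\infty}^{E_c}\mathbb E\Big[g(a)g(a')\,\bar D\Big(\frac{\xi+\xi'}2\Big)\Big]dE .\tag{8}$$

*The constant is finite and positive, and*

$$A=(1+\vartheta)\,\overline{\lambda^2}\int_{-\infty}^{E_c}\rho(E)^2\,dE,\qquad|\vartheta|\le n_c/2 .\tag{9}$$

*(ii) Fix $\theta>0$. All but a fraction $o(1)$ of the expected number $\mathbb EZ_N(s)$ of pairs have the following form. Up to signs and an error $\theta$ in norm, the two states are $(\varphi\pm\varphi')/\sqrt2$. The unit vectors $\varphi,\varphi'$ are supported within $\lceil\sqrt L\,\rceil$ of sites $i<j$ with $|\gamma(\bar E)(j-i)/L-1|\le\theta$, where $\bar E$ is the mean energy of the pair.*

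*(iii) Fix $d_0>0$. Consider all pairs of states below $E_c$, consecutive or not, with spacing at most $s$ and centres at most $d_0$ apart. Their expected number per site is*

$$\Big(2d_0\int_{-\infty}^{E_c}\rho^2\,dE+o(1)\Big)\frac sL .$$

The logarithm has a simple origin. Two wells at distance $k$, with detuning $\delta$ and tunnelling amplitude $J$, give levels split by $\Delta=\sqrt{\delta^2+4J^2}$. Their centres are about $k|\delta|/\Delta$ apart. A splitting of order $s$ with nearby centres needs $k\approx L/\gamma$ and $|\delta|\lesssim s/k$. The proof below justifies this picture and controls all other configurations.

We use the scales

$$r=\lceil L^3\rceil,\quad \ell=\lceil L^{1/2}\rceil,\quad K=e^{L^{1/8}},\quad K_1=e^{L^{1/4}},\quad\beta=e^{-c\ell}.$$

Fixed powers of $L$, $K$ and $K_1$ are absorbed into $O(\beta)$ by decreasing $c$. A quantity is *negligible* if it is smaller than every power of $1/L$.

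### Locality

**Lemma 1.** *(a) Let $B=[m-4R,m+4R]\subset\Lambda$, where $\Lambda$ may be $\mathbb Z$. Outside an event of probability $Ce^{-cR}$, there is a one-to-one matching between some states of $H_\Lambda$ and some states of $H_B$ with two properties. Every state of either operator with centre within $2R$ of $m$ is matched. Partners differ by at most $Ce^{-cR}$ in energy, in centre, and in wave function up to sign.*

*(b) There is $E_1<E_c$ such that, for any interval $I\subset\Lambda$ of length $k$, the probability that no state of $H_\Lambda$ below $E_1$ has its centre in $I$ is at most $Ce^{-c\sqrt k}$.*

*Proof.* (a) Put $\eta=\kappa/100$. By (3), (5) and Markov's inequality, we may assume that the levels of $H_B$ are $e^{-\eta R}$ apart, and that the sum in (5) is at most $e^{\eta(R+|n-m|)}$ for all $n$ and both operators.

A state of $H_\Lambda$ with $|\bar x-m|\le3R$ then obeys $\Psi(n)^2\le e^{-\kappa|n-m|/5}$ for $|n-m|\ge4R$. Its restriction to $B$ solves the eigenvalue equation up to $Ce^{-2\kappa R/5}$, so it is exponentially close to a state of $H_B$. Orthogonality makes this assignment injective.

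Conversely, take a state of $H_B$ with centre within $2R$ of $m$. It is exponentially small outside $[m-5R/2,m+5R/2]$. The states of $H_\Lambda$ with $|\bar x-m|>3R$ have exponentially small total weight on this interval. By completeness, our state has overlap at least $(2|B|)^{-1/2}$ with one of the at most $|B|$ remaining states. It must be the partner of that state.

(b) Choose $E_0<E_1<E_c$ with $E_0$ above the bottom of the spectrum. By shift invariance, $H_{\mathbb Z}$ has with some probability $p_0>0$ a state below $E_0$ centred in $[m,m+1)$. Place $c\sqrt k$ disjoint boxes $B$ with $R=\lfloor\sqrt k\rfloor$ in $I$. By (a), for large $k$ each $H_B$ has with probability at least $p_0/2$ a state below $(E_0+E_1)/2$ centred within 2 of its middle. These events are independent. Apply (a) again to pass to $H_\Lambda$. ∎

### Reduction to two marked sites

Write $Z_N(s)=\sum_{i<j}Z_{ij}$, where $Z_{ij}\le1$ is the sum of $Q_{ij}$ over the counted pairs. Put $k=j-i$. We have

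$$Q_{ij}\le2\Psi_\nu(i)^2\Psi_\mu(j)^2+2\Psi_\mu(i)^2\Psi_\nu(j)^2 .$$

In each term, either one centre is at least $k/3$ from its site, or the middle third of $[i,j]$ contains no selected centre. Hence (5) and Lemma 1(b) give $\mathbb EZ_{ij}\le Ce^{-c\sqrt k}$, and the terms with $k>r$ contribute $O(Ns^2)$. By (3), the terms with $k\le r$ and $i$ within $4r$ of an end contribute $O(r^2s)$. Both errors are $o(Ns/L)$.

For the other terms we pass to $\Lambda=[i-4r,i+4r]$. For a pair of states of $H_\Lambda$, let $y$ be the midpoint of the two centres and $d$ their distance. Call it a *$(\pm)$-pair* if:

- both energies are at most $E_c\pm s^2$;
- the spacing is at most $s\pm s^2$;
- no third state with energy at most $E_c\mp s^2$ has its centre within $d/2\mp s^2$ of $y$.

Let $Z_k^\pm$ be the sum of $Q_{ij}$ over these pairs.

By (5), pairs with a centre more than $3r/2$ from $i$ have expected total weight at most $Ce^{-cr}$. To the remaining pairs apply Lemma 1(a) with $R=r$. Its errors are much smaller than $s^2$. So a counted pair becomes a $(+)$-pair, and a $(-)$-pair comes from a counted pair. Therefore

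$$\sum_{k\le r}\mathbb EZ_k^--o(s/L)\le\frac{\mathbb EZ_N(s)}N\le\sum_{k\le r}\mathbb EZ_k^++o(s/L).\tag{10}$$

Finally, $\mathbb EZ_k^\pm=\int\Pi_k^\pm(E)\,dE$, where

$$\Pi_k^\pm(E)=\frac1{2s}\,\mathbb E\sum_{(\pm)\text{-pairs},\ |\bar E-E|\le s}Q_{ij}.$$

Both energies of a pair in this sum lie within $2s$ of $E$. By (3), $\Pi_k^\pm\le Cs$. Moreover, **an event of negligible probability that does not involve $\varepsilon_i,\varepsilon_j$ changes $\Pi_k^\pm$ by only $s$ times a negligible amount.** This lets us impose the conditions (G1)–(G5) below. All their probability bounds are uniform in $E$ and $k$.

### The two-level Hamiltonian

Fix $E$. By (2) and (4), the following fails with negligible probability.

**(G1)** For every interval $I\subset\Lambda\setminus\{i,j\}$, we have $\operatorname{dist}(E,\operatorname{spec}H_I)\ge1/K$, and the states of $H_I$ satisfy $\sum_\nu|\Psi_\nu(n)\Psi_\nu(n')|\le Ke^{-\kappa|n-n'|}$ for all $n,n'$.

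For such intervals the Green function obeys

$$|G_I(n,n';z)|\le\frac{Ke^{-\kappa|n-n'|}}{\operatorname{dist}(z,\operatorname{spec}H_I)}.\tag{11}$$

For $\alpha\in\{i,j\}$, let $u_\alpha(z)$ solve $(H_\Lambda-z)u=0$ off $\{i,j\}$, with value 1 at $\alpha$ and 0 at the other marked site. Eliminating the unmarked sites gives the Schur complement

$$M(z)=\begin{pmatrix}\varepsilon_i-a_i(z)&-\tau(z)\\-\tau(z)&\varepsilon_j-a_j(z)\end{pmatrix},$$

with

$$a_\alpha(z)=z+u_\alpha(\alpha-1;z)+u_\alpha(\alpha+1;z),\qquad \tau(z)=\frac1{\det(H_{[i+1,j-1]}-z)} .$$

The derivative $-M'(z)$ is the Gram matrix of $u_i(z),u_j(z)$. Quantities without an argument are taken at $z=E$. Put

$$w_\alpha=\|u_\alpha\|^2,\qquad \varphi_\alpha=u_\alpha/\sqrt{w_\alpha},\qquad X_\alpha=\sum_nn\varphi_\alpha(n)^2 .$$

Then (G1) and (11) give

$$1\le w_\alpha\le CK^2,\qquad|u_\alpha(n)|\le CK^2e^{-\kappa|n-\alpha|},\qquad|X_\alpha-\alpha|\le C\ln K .\tag{12}$$

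Suppose $u_\alpha$ is recomputed in an interval that contains $[\alpha-\ell,\alpha+\ell]$ but not the other marked site. Inside that interval the change is a resolvent applied to the boundary values of $u_\alpha$. So $u_\alpha,a_\alpha,w_\alpha,X_\alpha$ change by $O(\beta)$. A hat denotes the version computed in $[\alpha-\ell,\alpha+\ell]$.

Define

$$e_\alpha=\frac{\varepsilon_\alpha-a_\alpha}{w_\alpha},\qquad J=\frac{\tau}{\sqrt{w_iw_j}},\qquad h=\begin{pmatrix}e_i&-J\\-J&e_j\end{pmatrix},$$

and put $\bar e=(e_i+e_j)/2$, $\delta=e_i-e_j$, $\Delta=\sqrt{\delta^2+4J^2}$.

**Lemma 2.** *Assume (G1). The operator $H_\Lambda$ has at most two levels in $(E-1/K,E+1/K)$. If it has two within $2s$ of $E$, then $k\ge c_0L$ and $\|h\|\le3s$, where $c_0>0$ is a constant.*

*Conversely, if $k\ge c_0L$ and $\|h\|\le3s$, there are two levels*

$$E_\pm=E+\bar e\pm\Delta/2+O(\beta s).\tag{13}$$

*Their states are linear combinations of $\varphi_i,\varphi_j$ up to $O(\beta)$, and $Q_{ij}\le2/(w_iw_j)$. If also $\Delta\ge s/K$, the coefficients are the eigenvectors of $h$ up to $O(\beta)$, and*

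$$Q_{ij}=\frac{1+O(\beta)}{w_iw_j},\qquad y=\frac{X_i+X_j}2+O(\beta),\qquad d=\frac{|\delta|}\Delta(X_j-X_i)+O(\beta).\tag{14}$$

*Proof.* In $(E-1/K,E+1/K)$ the matrix $M(z)$ is regular and strictly decreasing. The levels of $H_\Lambda$ there are the zeros of its two eigenvalue branches.

For $|z-E|\le4s$, the resolvent identity gives

$$\|u_\alpha(z)-u_\alpha\|\le CK^2s,\qquad\|M'(z)\|\le CK^2,\qquad\|M''(z)\|\le CK^3 .$$

If both branches vanish in this window, then $\|M(E)\|\le CK^2s$. Since $|\tau|\ge C^{-k}$, this forces $k\ge c_0L$.

For such $k$, (12) gives $\sum_n|\varphi_i(n)\varphi_j(n)|=O(\beta)$. With $\mathsf w=\operatorname{diag}(w_i,w_j)$ we obtain

$$\mathsf w^{-1/2}M(z)\,\mathsf w^{-1/2}=h-(z-E)+O(\beta s)\qquad(|z-E|\le4s).$$

This proves the bound on $\|h\|$, and (13).

An eigenstate with energy $z$ equals $\Psi(i)u_i(z)+\Psi(j)u_j(z)$. Put $\zeta=(\sqrt{w_i}\Psi(i),\sqrt{w_j}\Psi(j))$. Then

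$$\Psi=\zeta_1\varphi_i+\zeta_2\varphi_j+O(\beta),\qquad|\zeta|=1+O(\beta),\qquad(h-z+E)\zeta=O(\beta s).$$

Also $Q_{ij}=\det(\zeta^+,\zeta^-)^2/(w_iw_j)$. When $\Delta\ge s/K$, the vectors $\zeta^\pm$ are within $O(\beta)$ of the eigenvectors of $h$. The first components of these eigenvectors have squares $(1\pm\delta/\Delta)/2$, which gives (14). ∎

We take $c_0$ small enough that $c_0\gamma(E)<1/2$ at all relevant energies. From now on $k\ge c_0L$.

### The other states near the midpoint

The pair is consecutive when no third centre lies between its two centres. This needs care, because other states of the two wells could also hybridize and place centres near the midpoint.

Put $m=\lfloor(i+j)/2\rfloor$ and $B=[m-4\ell,m+4\ell]$. Consider cut points $p\in\{m-3\ell,m-2\ell\}$ and $q\in\{m+2\ell,m+3\ell\}$. Let $H_0=H_{[p+1,q-1]}$. Let $H_-^*$ be the Hamiltonian on the part of $\Lambda$ to the left of $p$, with $\varepsilon_i$ replaced by the value that makes $E$ an eigenvalue. Define $H_+^*$ to the right of $q$ in the same way, using $\varepsilon_j$. These three operators are independent and do not involve $\varepsilon_i,\varepsilon_j$.

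Choose a constant $C_0$ with $\|H_\Lambda-E\|\le C_0-1$. We impose the following conditions.

**(G2)** The two boxes of radius $\lfloor\ell/3\rfloor$ around the possible values of $p$ have spectra at least $1/K$ apart. The same holds for $q$.

**(G3)** The levels of $H_B$ are at least $1/K$ from each other and from $E_c$. Its states obey $|\Psi(n)|\le Ke^{-\kappa|n-\bar x|/2}$, and one of those below $E_c$ is centred within $\ell/4$ of $m$.

**(G4)** For all $p,q$, the parts of the spectra of $H_-^*,H_0,H_+^*$ in $\{z:1/(2K)\le|z-E|\le C_0\}$ are pairwise at least $1/K_1$ apart.

**(G5)** The values $a_i,a_j$ are at least $1/K_1$ from the jumps of $g$.

**Lemma 3.** *Conditions (G2)–(G5) fail with negligible probability. Suppose (G1)–(G4) hold and $\|h\|\le3s$. Then the states of $H_\Lambda$ other than the pair (13) can be matched with states of $H_B$, up to errors $O(\beta)$ in energy and centre, so that every such state of either operator with centre within $\ell$ of $m$ is matched.*

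*Proof.* Conditions (G2) and (G3) follow from (2), (3), (5) and Lemma 1(b). The parts of (G4) involving $H_0$ follow from (2) and independence.

The rest of (G4) is a decorrelation estimate (compare Ref. [17]). Condition on $H_-^*$. It suffices to fix $E'$ with $1/(2K)\le|E'-E|\le C_0$ and show that $H_+^*$ has a level within $1/K_1$ of $E'$ with negligible probability.

Let $a^*(z)$ be the version of $a_j(z)$ computed to the right of $q$. By (2), we may assume that $E$ and $E'$ are $1/K$ from the spectra of all subintervals avoiding $j$. A level $z$ near $E'$ satisfies $a^*(z)=a^*(E)$, so

$$|a^*(E')-a^*(E)|\le CK^2/K_1 .\tag{15}$$

Eliminating the sites beyond $j\pm1$ gives $u_j(j\pm1;z)=1/(\varepsilon_{j\pm1}-b_\pm(z))$. Here $b_\pm$ depends only on those farther sites, and $|b_\pm|\le CK$ at $E$ and $E'$ outside a negligible event. Hence

$$a^*(E')-a^*(E)=E'-E+R_-+R_+,\qquad R_\pm=\frac{b_\pm(E')-b_\pm(E)}{(\varepsilon_{j\pm1}-b_\pm(E))(\varepsilon_{j\pm1}-b_\pm(E'))}.$$

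A quadratic with leading coefficient $x$ has modulus at most $\eta$ on a set of length at most $4\sqrt{\eta/|x|}$. Clearing the denominator and averaging over $\varepsilon_{j\pm1}$ alone therefore gives

$$\mathbb P(|x+R_\pm|\le\eta)\le CK\sqrt{\eta/|x|}.$$

Use this first for $R_-$, with $x=E'-E$ and $\eta=K_1^{-1/2}$. Then use it for $R_+$, with $x=E'-E+R_-$ and $\eta=CK^2/K_1$. Both bounds are negligible, so (15) has negligible probability.

For (G5), the difference between $a_j$ and a jump point has the form $x+1/(\varepsilon_{j+1}-b)$, with $|b|\le CK$. If its modulus is at most $1/K_1$, then $|x(\varepsilon_{j+1}-b)+1|\le CK/K_1$. This forces $|x|\ge c/K$ and has probability at most $CK^2/K_1$. The site $i$ is treated likewise.

We turn to the matching. Let $\Psi$ be a state outside the pair, with energy $z$. By Lemma 2, $|z-E|\ge1/K$. As in multiscale analysis [18], (G2) provides a box on each side whose spectrum is at least $1/(2K)$ from $z$. By (11), $\Psi(p)$ and $\Psi(q)$ are $O(\beta)$ at the middles of these boxes.

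Cut $\Psi$ at $p$ and $q$. Since $\|h\|\le3s$, the energies $\varepsilon_i,\varepsilon_j$ are within $O(\beta)$ of the values used in $H_\pm^*$. The three pieces therefore solve the eigenvalue equations of $H_-^*,H_0,H_+^*$ at energy $z$ up to $O(\beta)$. By (G4), at most one of the three spectra comes closer than $1/(2K_1)$ to $z$. So two of the pieces have norm $O(\beta)$.

If an outer piece survives, then $|\bar x-m|\ge2\ell-1$. If the middle piece survives, then $\Psi$ is $O(\beta)$-close to a state of $H_B$ by (G3), and distinct $\Psi$ give distinct states.

Conversely, a state of $H_B$ centred within $\ell$ of $m$ is $O(\beta)$ outside $(m-2\ell,m+2\ell)$. Its overlaps with the outer states and with the pair are $O(\beta)$. By completeness it has overlap at least $(2|\Lambda|)^{-1/2}$ with a middle state, and so is its partner. ∎

### Averaging over the marked sites

Put $\hat y=(\hat X_i+\hat X_j)/2$ and $\hat J=\tau/\sqrt{\hat w_i\hat w_j}$. Let $\hat D$ be the distance from $\hat y$ to the nearest centre of a state of $H_B$ below $E_c$, truncated at $\ell/2$. Let $\Omega$ be the event that $\hat w_\alpha\le K^3$ and $|\hat X_\alpha-\alpha|\le\ell/8$ for both sites. Under (G1)–(G5), $\Omega$ holds and the truncation has no effect. Define

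$$\Phi=4g(\hat a_i)g(\hat a_j)\hat D\,1_\Omega,\qquad\Theta_k(\sigma)=\frac1k\,\mathbb E\big[\Phi\cdot2|\hat J|\,1(2|\hat J|\le\sigma)\big].$$

Energies with $|E-E_c|\le3s$ contribute $O(rs^2)$ to (10), and higher energies contribute nothing. Take $E<E_c-3s$, fix the unmarked potentials, and assume (G1)–(G5).

We integrate over $\varepsilon_i,\varepsilon_j$ using

$$d\varepsilon_i\,d\varepsilon_j=w_iw_j\,d\bar e\,d\delta .$$

The region $\Delta<s/K$ contributes $O(s/K)$ to $\Pi_k^\pm$. Elsewhere the Jacobian cancels $Q_{ij}$ up to a factor $1+O(\beta)$, by (14). By (G5), $g(\varepsilon_\alpha)=g(\hat a_\alpha)+O(\beta)$. By (13), the $\bar e$ integration gives $2s(1+O(\beta))$, which cancels the prefactor of $\Pi_k^\pm$.

By Lemma 3 and (G3), the nearest admissible third centre is at distance $\hat D+O(\beta)$ from $y$. By (14), the condition on third states becomes

$$\frac{|\delta|}{\Delta}\le\omega,\qquad\omega=\frac{2\hat D+O(\beta)}{X_j-X_i}=O(L^{-1/2}).\tag{16}$$

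Here and below, an inequality containing $O(\beta)$ stands for one necessary and one sufficient inequality of that form.

Condition (16) says $|\delta|\le2|J|\omega/\sqrt{1-\omega^2}$. This interval has length $(1+o(1))\,8|J|\hat D/k+O(\beta|J|)$. On it $\Delta=2|J|(1+o(1))$, so the spacing condition becomes $2|\hat J|\le s(1+o(1))$.

Removing (G1)–(G5) again costs $s$ times a negligible amount. Thus, for every fixed $\theta>0$ and small $s$,

$$(1-\theta)\,\Theta_k\big((1-\theta)s\big)\le\Pi_k^\pm(E)\le(1+\theta)\,\Theta_k\big((1+\theta)s\big),\tag{17}$$

up to additive errors of that size, uniformly in $E$ and $k$.

### Summing over the distance between the wells

Let

$$T(\varepsilon)=\begin{pmatrix}\varepsilon-E&-1\\1&0\end{pmatrix}.$$

Then $1/\tau$ is the upper left entry of $T(\varepsilon_{j-1})\cdots T(\varepsilon_{i+1})$. Separate the $\ell$ factors at each end, and the factors belonging to $B$ together with one extra site if $k$ is odd. This gives

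$$1/\tau=\langle f,U_nYV_nv\rangle,\qquad k=2n+O(\ell).$$

The end blocks determine $f,v$, and the middle block determines $Y$. The weight $\Phi$ and the norms $\hat w_\alpha$ depend only on these three blocks. The products $U_n,V_n$ have $n$ factors each and are independent of each other and of the blocks.

For a fixed parity of $k$, the law of the blocks does not depend on $k$. We may therefore realize all $U_nYV_n$ as a single random walk, with steps $Y\mapsto T(\varepsilon)YT(\varepsilon')$. With the Hilbert–Schmidt norm for $Y$, put

$$\chi_n=\ln\frac{|\langle f,U_nYV_nv\rangle|}{\|f\|\,\|Y\|\,\|v\|}.$$

**Lemma 4.** *The following hold uniformly over nonzero $f,Y,v$.*

*(a) $\sum_n\mathbb P(\chi_n\in[t,t+1])\le C$ for all $t$ and $E$.*

*(b) For fixed $E$ and $0<b\le1$, $\sum_n\mathbb P(\chi_n\in[t,t+b])\to b/(2\gamma)$ as $t\to\infty$. For every fixed $\theta>0$, the terms with $|2\gamma n/t-1|>\theta$ contribute $o(1)$.*

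*Proof.* Normalize $f,Y,v$. We first show that, uniformly in $E$,

$$\mathbb P(\chi_n\le1)\le Ce^{-cn}.\tag{18}$$

We have $\|YV_nv\|\ge|\langle v_1,V_nv\rangle|/\sqrt2$, where $v_1$ is a leading singular vector of $Y$. So it suffices to prove $\mathbb P(|\langle f,U_nv\rangle|\le2)\le Ce^{-cn}$ for all unit $f,v$.

The quantity $\langle f,U_2v\rangle$ is affine in each of two potentials, and its largest coefficient is at least $c$. For an affine function, $\mathbb P(|x\varepsilon+x'|\le\eta)\le C\eta/\max(|x|,|x'|)$. Using this twice gives $\mathbb P(|\langle f,U_2v\rangle|\le\eta)\le C\sqrt\eta$.

Apply this to the first two and the last two factors of $U_n$. Outside an event of probability $C\sqrt\eta$, it shows that $|\langle f,U_nv\rangle|$ is at least $\eta^2$ times the norm of the product of the $n-4$ inner factors. That norm is at least $1/|G_I|$, where $G_I$ is the end-to-end Green function of the inner interval. By (2) and (4), it exceeds $e^{cn}$ outside an exponentially unlikely event. A suitable exponentially small $\eta$ gives (18).

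Let $n_*$ be the first $n$ with $\|U_nYV_n\|\ge e^t$. Before that time $\chi_n<t$. After it, the Markov property and (18) give

$$\mathbb P\big(\chi_{n_*+n}\le t+1\mid\text{past up to }n_*\big)\le Ce^{-cn}.\tag{19}$$

This proves (a).

For (b), we check the hypotheses of (6) for the walk on $2\times2$ matrices. The group generated by the steps contains $T(\varepsilon)T(\varepsilon')^{-1}$ and $T(\varepsilon)^{-1}T(\varepsilon')$ acting on either side alone. These are upper and lower unipotent matrices, so the Zariski closure contains the action of $SL_2\times SL_2$. This group is connected and acts irreducibly, which gives strong irreducibility. Since $\gamma>0$, some product $U$ of transfer matrices is hyperbolic [14], and $Y\mapsto UYU$ is then proximal. The top exponent is $2\gamma$.

Sum (6) over $|n-t/2\gamma|\le R\sqrt t$. Letting $t\to\infty$ and then $R\to\infty$ gives $b/(2\gamma)$.

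For the other terms put $n_\pm=\lfloor t/2\gamma\pm R\sqrt t/2\rfloor$. By (19), their sum is at most $C\,\mathbb P(n_*\notin(n_-,n_+])+o(1)$. Also

$$\mathbb P(n_*>n_+)\le\mathbb P(\chi_{n_+}<t),\qquad\mathbb P(n_*\le n_-)\le2\,\mathbb P(\chi_{n_-+n_0}>t),$$

where $n_0$ is a constant for which the bound in (19) is at most $1/2$. Both probabilities vanish in the same double limit, by the uniform central limit theorem that follows from (6). ∎

### Completion of the proof

Let $\sigma=(1\pm\theta)s$ and condition on the three blocks. On $\Omega$,

$$2|\hat J|=\sigma e^{t-\chi_n},\qquad t=\ln\frac{2}{\sigma\,\|f\|\,\|Y\|\,\|v\|\sqrt{\hat w_i\hat w_j}}=L+O(\ell).$$

Approximate $e^{-x}1(x\ge0)$ by step functions and use Lemma 4. For each parity of $k$, the sum over $c_0L\le k\le r$ satisfies

$$\sum_n\frac1k\,\mathbb E\big[e^{t-\chi_n}1(\chi_n\ge t)\mid\text{blocks}\big]=(1+o(1))\,\frac\gamma L\cdot\frac1{2\gamma}=\frac{1+o(1)}{2L}.\tag{20}$$

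This is uniform in the blocks for fixed $E$. By Lemma 4(a), the sum is also at most $C/L$ for all $E$.

It remains to average $\Phi$. The three blocks are independent. By the exponential decay of $u$ and (2), the law of $(\hat a_\alpha,\hat X_\alpha-\alpha)$ converges to that of $(a,\xi)$. The variable $a$ has no atoms, since it is a fractional linear function of $\varepsilon_1$, so the jumps of $g$ do not affect limits. Also $\mathbb P(\Omega)\to1$.

Given the end blocks in $\Omega$, the average of $\hat D$ is bounded, and it equals $D(\hat y-m)+o(1)$ uniformly, by Lemma 1 and (2). Here $\hat y-m$ converges in law to $(\xi+\xi')/2$ for even $k$, and to $(\xi+\xi'+1)/2$ for odd $k$. Adding the two parities gives

$$\frac L\sigma\sum_k\Theta_k(\sigma)\to4\,\mathbb E\Big[g(a)g(a')\bar D\Big(\frac{\xi+\xi'}2\Big)\Big],$$

and the left side is bounded uniformly in $E$. Dominated convergence, (17) and (10) prove (7) and (8) on letting $\theta\to0$.

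To obtain (9), first note that

$$\rho(E)=\mathbb E\,g(a).\tag{21}$$

Indeed, in a finite box $E$ is a level when $\varepsilon_0=\hat a(E)$, and there $\hat a'(E)=1/\Psi(0)^2$. Changing variables from $\varepsilon_0$ to $E$ shows that the averaged spectral measure at site 0 has density $\mathbb Eg(\hat a(E))$. Enlarging the box gives (21).

A gap of length $\lambda$ contributes $\lambda^2/4$ to the integral of the distance to the nearest centre. So the mean of $\bar D$ over a period is $n_c\overline{\lambda^2}/4$, which is finite by Lemma 1(b). The function $\bar D$ is 1-Lipschitz and has period $1/2$, so it differs from its mean by at most $1/8$. Therefore

$$\Big|A-\overline{\lambda^2}\int_{-\infty}^{E_c}\rho^2\,dE\Big|\le\frac1{2n_c}\int_{-\infty}^{E_c}\rho^2\,dE .$$

Since $\overline{\lambda^2}\ge n_c^{-2}$ and $n_c\le1$, this gives (9) and $A>0$.

For (ii), consider the terms in which (G1)–(G5) hold, $\Delta\ge s/K$, and $|\gamma(E)k/L-1|\le\theta/2$. All other terms have total weight $o(Ns/L)$, by the estimates above, Lemma 4(b) and dominated convergence. In the retained terms, (16) makes the eigenvectors of $h$ equal to $(1,\pm1)/\sqrt2+o(1)$. Lemma 2, (12) and the continuity of $\gamma$ give the stated form. Each pair has total weight one in the sum over $i<j$ and the average over $E$, so (ii) follows.

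For (iii), replace the condition on third states by $d\le d_0\pm s^2$. The terms with $k>r$ are controlled by (5) alone, and the matching in Lemma 3 is not needed. The rest of the argument is unchanged, with $\hat D$ replaced by $d_0/2$. Equation (21) then gives the stated coefficient. ∎

### Discussion

Equation (7) implies that the spacing density $P(s)$, averaged over any bin $[s,bs]$ with fixed $b>1$, is asymptotically $A/\ln(1/s)$. It tends to zero, but more slowly than every power of $s$. This rules out the Poisson and Wigner–Dyson laws, as well as every interpolation with a power-law onset. It also shows that the mean local spacing stays away from zero as $N\to\infty$, in agreement with Ref. [6]. Measuring spacings in units of this mean changes only the constant.

If consecutive energies were independent with density $\rho/n_c$, the spacing density at zero would be $P_{\rm ind}(0)=2n_c^{-2}\int_{-\infty}^{E_c}\rho^2\,dE$. In the same bin-averaged sense, (9) reads

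$$\frac{P(s)}{P_{\rm ind}(0)}\sim(1+\vartheta)\,\frac{n_c^2\,\overline{\lambda^2}}{2\ln(1/s)} .$$

The correction $\vartheta$ is small whenever the selected states are dilute, as they are near the band edge at weak disorder. The Lyapunov exponent has cancelled in (20). Part (iii) shows this most clearly: relative to independent levels, close pairs are suppressed by the factor $1/\ln(1/s)$, with no dependence on the disorder at leading order.

The law has the same form for every cut-off. The nearly Poissonian shape seen in the Lifshits tail therefore cannot persist down to zero spacing at fixed $E_c$. Likewise, the diffusion mobility edge of Ref. [6], which is defined from spacings of the order of the mean, is not accompanied by a change in the form of the small-spacing law.

Part (ii) confirms that bonding and antibonding pairs produce the small spacings, and it refines their description in Ref. [6]. The two wells are not neighbouring segments. They are a distance $\ln(1/s)/\gamma$ apart, and both centres lie near the midpoint, where both wave functions are small. The two probability densities are nevertheless asymptotically equal. These pairs therefore have the large overlap integral required for phonon-assisted hopping.

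## V. Conclusions

We have proved that the integrated local NLS distribution of the Anderson chain behaves as $As/\ln(1/s)$ at small spacing, for every disorder strength and cut-off. The constant is given exactly by (8). Up to a relative error $n_c/2$, it is the mean square gap between centres times the integral of the squared density of states. The result holds uniformly for chains longer than $\ln^8(1/s)$, and hence in the thermodynamic limit. We have not obtained a rate of convergence in (7), or the shape of the distribution at spacings comparable to the mean.
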